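\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NNi}{\NN_\infty}
\newcommand{\Ni}{N_\infty}
\newcommand{\Sym}{\hat{\mathcal S}}
\newcommand{\Ks}{K^+(Z)}
\newcommand{\Ksb}{K^+_b(Z)}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\inject}{\hookrightarrow}
\newcommand{\cub}[1]{\langle #1\rangle}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notn}[subsubsection]{Notation}

\begin{document}

\title[Classifying definable sets in $\ZZ$-groups]{A short proof of the classification of definable sets in Presburger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

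\begin{abstract}
We give a short proof of the theorem of Cluckers and Halupczok which determines the Grothendieck semiring of definable sets in an arbitrary $\ZZ$-group. The proof compares coefficients of polynomials and uses no notion of dimension.
\end{abstract}

\maketitle

\section{Introduction}

Cluckers \cite{Clu} showed that an infinite Presburger set in $\ZZ^n$ is determined up to definable bijection by its dimension. In an elementary extension $Z$ of $\ZZ$ there are many more classes, and Cluckers and Halupczok \cite{CH} found all of them. Their theorem (Theorem~\ref{thm.main} below) says that the Grothendieck semiring $\Ks$ of definable sets is generated by the intervals $[0,a)$, $0\le a\le\infty$, and that all relations come from adding lengths of intervals. In their notation, a natural map $\Phi\colon\Sym\Ni\to\Ks$ is an isomorphism. This article gives a simpler proof of that theorem.

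The proof in \cite{CH}, the only earlier one known to us, obtains surjectivity by a double induction involving model theoretic dimension. For injectivity, it constructs enough invariants to separate all classes. Bounded sets are given a hyper-cardinality. For unbounded sets, the existential matroids of \cite{For} provide one dimension for each non-zero convex subgroup of $Z$. These dimensions are evaluated on complete types and assembled into a multidimension, which is then combined with the hyper-cardinality by splitting a set into a bounded and a purely unbounded part.

Our proof of injectivity needs none of these invariants. It has two steps.
\begin{enumerate}
\item A bounded disjoint union of products of intervals is described by a polynomial over $\NN$ in the side lengths. After an affine substitution, definable injections between such sets become coefficientwise inequalities between the polynomials (Lemma~\ref{lem.coeff}). This settles the bounded case.
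\item We truncate unbounded sets at elements of $\QQ\times Z$ lying above $Z$. A bijection squeezes a truncation of one set between two truncations of the other. By the first step, the corresponding polynomials differ only in monomials which are absorbed when the truncation points are sent back to $\infty$ (Proposition~\ref{prop.inj}).
\end{enumerate}
The second step uses only injections in both directions. It therefore also proves the Cantor--Schr\"oder--Bernstein theorem for definable sets, which in \cite{CH} is derived from the invariants.

\medskip

Our proof of surjectivity is closer to the original. The reduction to simplices $0\le x_1<\dots<x_d<s$ and the idea of cutting $[0,s)$ into $d!$ blocks come from \cite[\S3.3]{CH}. We avoid dimension, compactness and the reassembly of simplices by summing out one variable at a time, as is usual for constructible functions \cite[\S4]{CL}, and by using two classical bijections: Vandermonde's convolution and the Lehmer code.

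Some ingredients of the injectivity proof also have precedents. Counting points at standard parameters to obtain polynomial identities is the idea behind the hyper-cardinality \cite[\S4.1]{CH}, and absorption by multiples of $\infty$ appears in \cite[\S2.2]{CH}. Comparing large boxes is a familiar way to distinguish the sets $\NN^d$ in the standard model; see \cite[\S3.1]{PZ}. Among related results, Acosta L\'opez \cite{Aco} treats one invariant, the degree of unboundedness, directly by cell decomposition. Boissonneau, Stout and Vermeulen \cite{BSV} show that the Grothendieck \emph{ring} of every non-divisible ordered abelian group is zero.

\medskip

Section~\ref{sect.thm} states the theorem, and Sections~\ref{sect.surj} and~\ref{sect.inj} prove it. Section~\ref{sect.cor} is not needed for the proof. It recovers the cancellation laws of \cite{CH} and the classification of families of bounded sets. We do not recover the equality test \cite[Proposition~5.1.2]{CH}, which is stated in terms of multidimension.

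\subsection{On Presburger groups}
A \emph{$\ZZ$-group} is an ordered abelian group $Z$ with a least positive element $1$ such that $Z/\ZZ$ is divisible. Call a polynomial, or a tuple of polynomials, \emph{$\NN$-affine} if it has degree at most one and coefficients in $\NN=\{0,1,\dots\}$. We use three standard facts and no result of \cite{CH}.
\begin{enumerate}
\item[(F1)] The theory of $\ZZ$-groups eliminates quantifiers in the language with $0,1,+,-,<$ and the congruences modulo $m$ for $m\ge2$ (Presburger; see \cite[\S3.1]{Mar}). Thus the $\ZZ$-groups are the elementary extensions of $\ZZ$.
\item[(F2)] If $Y\subseteq\ZZ^n$ and $f\colon Y\to\ZZ$ are definable, then $Y$ has a finite definable partition on each piece of which $f$ is affine with rational coefficients \cite[Theorem~1]{Clu}.
\item[(F3)] Every subset of $\NN^k$ definable in $\ZZ$ is a finite union of sets $\lambda(\NN^r)$ with $\lambda$ an $\NN$-affine $k$-tuple (Ginsburg and Spanier \cite{GS}).
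\end{enumerate}
The proof in \cite{CH} also starts from (F1) and (F2), and it uses the closely related rectilinearisation theorem \cite[Theorem~2]{Clu} in place of (F3).

\section{Statement of the theorem}\label{sect.thm}

\subsection{Terminology and conventions}
Let $Z$ be a $\ZZ$-group, let $N$ be its set of non-negative elements, and put $\Ni=N\cup\{\infty\}$, with $a+\infty=\infty$. Definable sets are subsets of some $Z^n$, defined with parameters in the language of ordered groups. (It makes no difference to take their points in a monster model, as in \cite{CH}.) A function with values in $\Ni$ is definable if its domain and the graph of its finite part are. We write $X\cong X'$ if there is a definable bijection $X\to X'$. Disjoint unions are formed by padding with zeros and adding a coordinate with a standard integer label.

To \emph{transfer} a statement is to use $\ZZ\prec Z$. For example, a definable set is \emph{bounded} if it lies in $[-a,a)^n$ for some $a\in N$. In $\ZZ$ this means finite, so by transfer, definable maps send bounded sets to bounded sets.

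\subsection{The semirings}
Semirings are commutative, with $0$ and $1$.

\begin{defn}
The semiring $\Ks$ consists of the classes $[X]$ of definable sets modulo $\cong$, with disjoint union and cartesian product as operations. The bounded sets form a sub-semiring $\Ksb$.

For $G=N$ or $G=\Ni$, let $\Sym G$ be the semiring with generators $[a]$, $a\in G$, and relations
\[
[a+b]=[a]+[b],\qquad [0]=0,\qquad [1]=1 .
\]
\end{defn}

\begin{notn}
Let $P\in\NN[x_1,\dots,x_k]$ and $\bar a\in G^k$. We write $P[\bar a]$ for $P([a_1],\dots,[a_k])$. Any finitely many elements of $\Sym G$ can be written in this form with a common tuple $\bar a$. An $\NN$-affine polynomial $\nu$ can also be evaluated in $G$ itself, by repeated addition, and the relations give
\begin{equation}\label{eq.affine}
\nu[\bar a]=[\nu(\bar a)].
\end{equation}

We write $P\cub{\bar a}$ for the definable set obtained by expanding $P$ as a sum of monomials and reading $x_i$ as $[0,a_i)$, products as cartesian products and the sum as a disjoint union. This set increases with each $a_i$. For $\bar a\in N^k$ it is bounded and uniformly definable in $\bar a$, and for $\bar a\in\NN^k$ it has $P(\bar a)$ elements.
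\end{notn}

\subsection{The classification}
For $a,b\in\Ni$ we have
\begin{equation}\label{eq.glue}
[0,a+b)\cong[0,a)\dcup[0,b).
\end{equation}
Indeed, if one of the lengths is finite, cut at that length; otherwise separate the even elements from the odd ones. So there are semiring homomorphisms
\[
\Phi\colon\Sym\Ni\to\Ks,\qquad \Phi_b\colon\Sym N\to\Ksb,
\]
both sending $P[\bar a]$ to the class of $P\cub{\bar a}$.

\begin{thm}[{\cite[Theorem~2.3.4]{CH}}]\label{thm.main}
For every $\ZZ$-group $Z$, the maps $\Phi$ and $\Phi_b$ are isomorphisms. In particular, the natural map $\Sym N\to\Sym\Ni$ is injective, and $\Phi$ restricts to an isomorphism $\Sym N\to\Ksb$.
\end{thm}

\section{Surjectivity of $\Phi$}\label{sect.surj}

We work with definable families in $\ZZ$, and pass to $Z$ only in Corollary~\ref{cor.surj}. Throughout, $Y$ is a definable subset of some $\ZZ^l$.

\subsection{Recall: decomposition in one variable}
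We need the following form of cell decomposition.

\begin{lem}\label{lem.prep}
Let $f_1,\dots,f_k\colon Y\times\NN\to\NNi$ be definable. Then $Y\times\NN$ has a finite partition into sets
\[
\{(y,g(y)+mt)\mid y\in Y',\ 0\le t<s(y)\},
\]
with $m\ge1$ and with $Y'\subseteq Y$, $g\colon Y'\to\NN$ and $s\colon Y'\to\NNi$ definable, on each of which every $f_i$ has one of the forms
\[
c(y)+bt\qquad\text{or}\qquad c(y)+b\,(s(y)-1-t).
\]
Here $b\in\NN$, the function $c\colon Y'\to\NNi$ is definable, and the second form occurs only if $s$ is everywhere finite.
\end{lem}

\begin{proof}
By (F2), partition $Y\times\NN$ so that on each piece every $f_i$ is affine or identically $\infty$. By (F1), the pieces are described by finitely many linear inequalities and congruences. Let $m$ be a common multiple of the moduli and of the denominators of the affine functions. Refine the partition by fixing the truth value of each inequality and the residue of each coordinate modulo $m$.

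Let $Y'$ be the projection of a piece. The fibre over $y\in Y'$ is an interval of $\NN$ intersected with a residue class modulo $m$. Its least element $g(y)$ and its cardinality $s(y)$ are therefore definable functions of $y$. On the piece, $f_i=c(y)+bt$, where $c(y)$ is the value at $t=0$ and $b\in\ZZ$; take $b=0$ if $f_i=\infty$. If $b<0$, then $f_i\ge0$ forces $s$ to be finite, and expanding at $t=s(y)-1$ gives the second form.
\end{proof}

\subsection{Simplices and sums}
Let $K(Y)$ be the semiring of definable families $(X_y)_{y\in Y}$ modulo definable families of bijections. For a definable $f\colon Y\to\NNi$, let $[f]\in K(Y)$ be the class of the family $[0,f(y))$. Since \eqref{eq.glue} is uniform, $[f+g]=[f]+[g]$. Let $C(Y)$ be the sub-semiring generated by the classes $[f]$. We shall show that $C(Y)=K(Y)$.

For definable $Y'\subseteq Y$, extension by empty fibres maps $C(Y')$ into $C(Y)$: extend the functions by zero and multiply by the class of the characteristic function of $Y'$. Hence membership in $C(Y)$ can be checked on the pieces of a finite definable partition of $Y$.

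\begin{lem}\label{lem.binom}
Let $s\colon Y\to\NNi$ be definable and let $d\in\NN$. The class $\binom sd$ of the family $\{\bar x\in\NN^d\mid x_1<\dots<x_d<s(y)\}$ lies in $C(Y)$.
\end{lem}

\begin{proof}
We use induction on $d$, starting from $\binom s0=1$. Where $s=\infty$, passing to the gaps $x_1,\ x_2-x_1-1,\ \dots,\ x_d-x_{d-1}-1$ gives $\binom sd=[\infty]^d$.

So assume that $s$ is finite. Put $m=d!$ and write $s=mu+r$ with $0\le r<m$. After partitioning $Y$, the remainder $r$ is constant. Cut $[0,s)$ into one block of length $r$ and $m$ blocks of length $u$. Sorting the tuples by the number of entries in each block gives, in $K(Y)$,
\[
\binom sd=\sum_{i_0+\dots+i_m=d}\binom r{i_0}\binom u{i_1}\cdots\binom u{i_m}.
\]
Each $\binom r{i_0}$ is a natural number, so the terms with $i_1,\dots,i_m<d$ lie in $C(Y)$ by induction. The other terms add up to $d!\binom ud$, which is the class of the $d$-tuples of distinct elements of $[0,u)$. In such a tuple, replace each $x_i$ by $x_i-\#\{j<i\mid x_j<x_i\}$, its position among the elements not yet used. This definable bijection shows that
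\[
d!\binom ud=\prod_{i=0}^{d-1}[\max(u-i,0)]\in C(Y).\qedhere
\]
\end{proof}

Given a definable family $(X_{y,t})$ over a subset of $Y\times\NN$, its \emph{sum over $t$} is the family over $Y$ with fibres $\{(t,x)\mid x\in X_{y,t}\}$. This operation is well defined on classes, it is additive, and factors depending only on $y$ can be taken out of it.

\begin{lem}\label{lem.sum}
Summation over $t$ maps $C(Y\times\NN)$ into $C(Y)$.
\end{lem}

\begin{proof}
It suffices to sum a product $[f_1]\cdots[f_k]$ over one piece from Lemma~\ref{lem.prep}, using the coordinate $t$ of that lemma. Each factor is then $[c]+b[t]$ or $[c]+b[s-1-t]$. Multiplying out, we get a combination, with coefficients in $C(Y')$, of classes
\[
\sum_{0\le t<s}[t]^p\,[s-1-t]^q ,
\]
where the last factor is absent unless $s$ is finite. After translating the last $q$ coordinates by $t+1$, this is the class of
\[
\{(t,\bar x,\bar x')\in[0,s)^{1+p+q}\mid x_1,\dots,x_p<t<x'_1,\dots,x'_q\}.
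\]
Partition this set by specifying which of $<$, $=$, $>$ holds between any two coordinates. A part with $d$ distinct coordinates has class $\binom sd$, so Lemma~\ref{lem.binom} applies.
\end{proof}

\begin{prop}\label{prop.KC}
We have $C(Y)=K(Y)$.
\end{prop}

\begin{proof}
Since $\ZZ\cong\NN$, we may consider a family given by a definable set $X\subseteq Y\times\NN^n$. The class of the characteristic function of $X$ lies in $C(Y\times\NN^n)$. Summing it over the last $n$ coordinates gives the class of the family, which lies in $C(Y)$ by Lemma~\ref{lem.sum}.
\end{proof}

\begin{cor}\label{cor.surj}
For every $\ZZ$-group $Z$, the maps $\Phi$ and $\Phi_b$ are surjective.
\end{cor}

\begin{proof}
A definable set $X$ is a member of a $\emptyset$-definable family. Apply Proposition~\ref{prop.KC} to that family in $\ZZ$ and transfer the resulting bijections. This gives $X\cong P\cub{\bar a}$ for some $P$ and some $\bar a\in\Ni^k$. If $X$ is bounded, then so is $P\cub{\bar a}$, and each product in it with a factor $[0,\infty)$ is empty. In that case, replacing the entries $\infty$ of $\bar a$ by $0$ does not change $P\cub{\bar a}$.
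\end{proof}

\section{Injectivity of $\Phi$}\label{sect.inj}

\subsection{Bounded sets: comparing coefficients}
For polynomials $P$ and $P'$, write $P\preceq P'$ if all coefficients of $P'-P$ are non-negative.

\begin{lem}\label{lem.coeff}
Let $P_1,\dots,P_n\in\NN[x_1,\dots,x_k]$ and $\bar a\in N^k$. Suppose that there are definable injections
\[
P_1\cub{\bar a}\inject P_2\cub{\bar a}\inject\cdots\inject P_n\cub{\bar a}.
\]
Then there are an $\NN$-affine $k$-tuple $\lambda$ in variables $z_1,\dots,z_r$ and a point $\bar b\in N^r$ such that $\bar a=\lambda(\bar b)$ and
\[
P_1(\lambda)\preceq P_2(\lambda)\preceq\dots\preceq P_n(\lambda)\qquad\text{in }\NN[\bar z].
\]
\end{lem}

\begin{proof}
The complement of the image of the $j$-th injection is bounded. By Corollary~\ref{cor.surj}, it is in definable bijection with some $R_j\cub{\bar a}$, provided that we append finitely many elements of $N$ to $\bar a$. This is harmless, as the extra components of $\lambda$ can be dropped at the end. Thus $(P_j+R_j)\cub{\bar a}\cong P_{j+1}\cub{\bar a}$ for $j<n$.

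Fix formulas defining these bijections. Let $W(\bar y)$ be the parameter-free formula saying that $\bar y\in N^k$ and that, for some values of their parameters, these formulas define bijections
\[
(P_j+R_j)\cub{\bar y}\to P_{j+1}\cub{\bar y}\qquad(j<n).
\]
By (F3), $W(\ZZ)$ is a finite union of sets $\lambda(\NN^r)$. By transfer, $W(Z)$ is the union of the corresponding sets $\lambda(N^r)$. Since $\bar a\in W(Z)$, we have $\bar a=\lambda(\bar b)$ for one of these $\lambda$ and some $\bar b\in N^r$.

For $\bar y\in\lambda(\NN^r)$, the bijections are between finite sets. So the polynomials $P_j(\lambda)+R_j(\lambda)$ and $P_{j+1}(\lambda)$ agree on $\NN^r$, and hence are equal. As $R_j(\lambda)$ has non-negative coefficients, the lemma follows.
\end{proof}

\begin{cor}\label{cor.binj}
The map $\Phi_b$ is injective.
\end{cor}

\begin{proof}
Suppose that $P\cub{\bar a}\cong P'\cub{\bar a}$ with $\bar a\in N^k$. Lemma~\ref{lem.coeff}, applied to $P,P',P$, gives $\bar a=\lambda(\bar b)$ with $P(\lambda)=P'(\lambda)$. Substitute $[b_i]\in\Sym N$ for $z_i$. By \eqref{eq.affine}, the result is $P[\bar a]=P'[\bar a]$.
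\end{proof}

\subsection{Unbounded sets: truncating above $Z$}
Order $Z^*=\QQ\times Z$ lexicographically and identify $Z$ with $\{0\}\times Z$. Then $Z^*$ is a $\ZZ$-group, and $Z\prec Z^*$ by (F1). Let $N^*$ be its non-negative part. Every element of $N^*\setminus N$ is larger than all of $Z$, so the map
\[
\pi\colon N^*\to\Ni,\qquad
\pi(a)=\begin{cases}a&\text{if }a\in N,\\ \infty&\text{otherwise},\end{cases}
\]
is additive.

\begin{prop}\label{prop.inj}
Let $\alpha,\alpha'\in\Sym\Ni$, with $\Phi(\alpha)=[X]$ and $\Phi(\alpha')=[X']$. If there are definable injections $f\colon X\to X'$ and $f'\colon X'\to X$, then $\alpha=\alpha'$.
\end{prop}

\begin{proof}
Write $\alpha=P[\bar a,\infty]$ and $\alpha'=P'[\bar a,\infty]$, with $\bar a\in N^k$ and $P,P'\in\NN[\bar x,w]$. We may take $X=P\cub{\bar a,\infty}$ and $X'=P'\cub{\bar a,\infty}$. From now on, interpret these sets and the two injections in $Z^*$.

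Choose $\omega_1\in N^*\setminus N$. The image of $P\cub{\bar a,\omega_1}$ under $f$ is bounded, so it lies in $P'\cub{\bar a,\omega_2}$ for some $\omega_2\ge\omega_1$ in $N^*$. Arguing likewise with $f'$, we find $\omega_3\ge\omega_2$ in $N^*$ and definable injections
\[
P\cub{\bar a,\omega_1}\inject P'\cub{\bar a,\omega_2}\inject P\cub{\bar a,\omega_3}.
\]
Apply Lemma~\ref{lem.coeff} in $Z^*$ to the tuple $(\bar a,\omega_1,\omega_2,\omega_3)$. We obtain $\bar b\in(N^*)^r$ and $\NN$-affine $\lambda,\mu_1,\mu_2,\mu_3$ with $\bar a=\lambda(\bar b)$, $\omega_j=\mu_j(\bar b)$ and
\begin{equation}\label{eq.chain}
P(\lambda,\mu_1)\preceq P'(\lambda,\mu_2)\preceq P(\lambda,\mu_3).
\end{equation}

Let $e\colon\NN[\bar z]\to\Sym\Ni$ be the semiring homomorphism with $e(z_i)=[\pi(b_i)]$. By \eqref{eq.affine} and additivity of $\pi$, we have $e(\nu)=[\pi(\nu(\bar b))]$ for every $\NN$-affine $\nu$. Thus $e(\lambda_i)=[a_i]$ and $e(\mu_j)=[\infty]$, and $e$ sends the three polynomials in \eqref{eq.chain} to $\alpha$, $\alpha'$ and $\alpha$. In particular,
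\[
\alpha'=\alpha+e(R),\qquad\text{where } R=P'(\lambda,\mu_2)-P(\lambda,\mu_1)\in\NN[\bar z].
\]
It remains to see that $\alpha$ absorbs the image of each monomial of $R$.

Collecting the terms of $P$ divisible by $w$, write $P(\lambda,\mu_3)=P(\lambda,0)+\mu_3V$ with $V\in\NN[\bar z]$. Since $P(\lambda,0)\preceq P(\lambda,\mu_1)$, it follows from \eqref{eq.chain} that $R\preceq\mu_3V$. So each monomial of $R$ has the form $zM$, where $z\in\{1,z_1,\dots,z_r\}$ and $M$ is a monomial occurring in $V$. Now
\[
\alpha=e(P(\lambda,0))+[\infty]\,e(V)=\beta+[\infty]\,e(M)
\]
for some $\beta\in\Sym\Ni$. Since $e(z)$ is a generator of $\Sym\Ni$, we have $[\infty]+e(z)=[\infty]$, and therefore
\[
\alpha+e(zM)=\beta+\bigl([\infty]+e(z)\bigr)e(M)=\alpha .
\]
Adding the monomials of $R$ one at a time gives $\alpha'=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Both maps are surjective by Corollary~\ref{cor.surj}. They are injective by Corollary~\ref{cor.binj} and Proposition~\ref{prop.inj}. The last assertion follows because $\Phi_b$ is the composition of $\Sym N\to\Sym\Ni$ with $\Phi$.
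\end{proof}

\section{Consequences}\label{sect.cor}

The corollaries and the theorem in this section are due to Cluckers and Halupczok. We show how they follow from the arguments above.

\subsection{Definable sets}
The first statement combines additive cancellation of bounded sets with the Cantor--Schr\"oder--Bernstein theorem, which is the case $B=\emptyset$.

\begin{cor}
Let $X$, $X'$ and $B$ be definable sets, with $B$ bounded. If each of $X\dcup B$ and $X'\dcup B$ injects definably into the other, then $X\cong X'$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor.surj}, we may take $X=P\cub{\bar a,\infty}$, $X'=P'\cub{\bar a,\infty}$ and $B=S\cub{\bar a}$, with $\bar a\in N^k$. The proof of Proposition~\ref{prop.inj} gives \eqref{eq.chain} for $P+S$ and $P'+S$. Subtracting $S(\lambda)$ gives \eqref{eq.chain} for $P$ and $P'$, and the rest of that proof yields $P[\bar a,\infty]=P'[\bar a,\infty]$.
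\end{proof}

Let $Q=Z\otimes_\ZZ\QQ$. Let $\Sym Q$ be the symmetric algebra of this $\QQ$-vector space, with the vector $1$ identified with the unit. Choosing a basis of $Q$ containing $1$ shows that $\Sym Q$ is a polynomial ring over $\QQ$. The \emph{hyper-cardinality} $\#X$ of a bounded definable set $X$ is the image of $\Phi_b^{-1}([X])$ in $\Sym Q$.

\begin{cor}
Bounded definable sets $X$ and $X'$ satisfy $X\cong X'$ if and only if $\#X=\#X'$. In particular, $X\times B\cong X'\times B$ implies $X\cong X'$ when all three sets are bounded and $B\neq\emptyset$.
\end{cor}

\begin{proof}
We show that $\Sym N\to\Sym Q$ is injective. Suppose that $P[\bar a]$ and $P'[\bar a]$ have the same image. The affine equations over $\ZZ$ satisfied by $\bar a$ follow from finitely many of them. By (F3) and transfer, $\bar a=\lambda(\bar b)$ for some $\bar b\in N^r$ and some $\NN$-affine $\lambda$ such that every $\bar y\in\lambda(\NN^r)$ satisfies these equations. For each such $\bar y$ there is a linear map $Q\to\QQ$ with $1\mapsto1$ and $\bar a\mapsto\bar y$. It extends to a ring homomorphism $\Sym Q\to\QQ$, so $P(\bar y)=P'(\bar y)$. Hence $P(\lambda)=P'(\lambda)$, and $P[\bar a]=P'[\bar a]$ by \eqref{eq.affine}. The last assertion holds because $\Sym Q$ is a domain.
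\end{proof}

\subsection{Definable families}
To compare two families of bounded sets, it is enough to look at finitely many of their members.

\begin{lem}\label{lem.test}
Let $F\colon\ZZ^l\times\NN^n\to\ZZ$ be an integer polynomial in finitely many definable $\NN$-valued functions. There are finitely many definable maps $\sigma_j\colon\ZZ^l\to\NN^n$ such that, for each $\bar w$, the function $F(\bar w,\cdot)$ is zero as soon as it vanishes at all the points $\sigma_j(\bar w)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $d$ bound the degree of the polynomial, and apply Lemma~\ref{lem.prep} to the given functions, with $Y=\ZZ^l\times\NN^{n-1}$. On each piece and for fixed $y$, the function $F$ is a polynomial of degree at most $d$ in $t$. Extend each $g$ by zero to $Y$. Then $F(y,\cdot)$ is zero as soon as the finitely many functions $y\mapsto F(y,g(y)+mt)$, with $0\le t\le d$, vanish at $y$. Apply the induction hypothesis to each of these.
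\end{proof}

\begin{thm}
Let $(X_y)_{y\in Y}$ and $(X'_y)_{y\in Y}$ be definable families of bounded sets, with $Y\subseteq Z^n$. If $X_y\cong X'_y$ for every $y\in Y$, then there is a definable family of bijections $X_y\to X'_y$.
\end{thm}

\begin{proof}
Using $Z\cong N$ and adding empty fibres, assume that $Y=N^n$. As in the proof of Corollary~\ref{cor.surj}, we may take $X_y=P\cub{f(\bar c,y)}$ and $X'_y=P'\cub{f(\bar c,y)}$, where $\bar c\in Z^l$ and $f\colon Z^l\times N^n\to N^k$ is $\emptyset$-definable. Let $\sigma_j$ be given by Lemma~\ref{lem.test} for $F=(P-P')\circ f$. Fix formulas defining bijections $X_y\to X'_y$ at the finitely many points $y=\sigma_j(\bar c)$. Let $W(\bar w)$ say that, for some parameters, these formulas define bijections $P\cub{f(\bar w,y)}\to P'\cub{f(\bar w,y)}$ at the points $y=\sigma_j(\bar w)$. Then $\bar c\in W(Z)$, and by counting, $F$ vanishes on $D=W(\ZZ)\times\NN^n$.

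By (F3), $f(D)$ is a finite union of sets $\lambda(\NN^r)$, and $P(\lambda)=P'(\lambda)$ for each of them. Choosing lexicographically least preimages, we partition $D$ into finitely many definable pieces $D'$ on which $f=\lambda\circ h$ for one such $\lambda$ and a definable $h\colon D'\to\NN^r$. In $K(D')$ we then have
\[
P([f])=P(\lambda([h]))=P'(\lambda([h]))=P'([f]),
\]
with brackets applied componentwise. This gives a definable family of bijections over $D$. Transfer it to $Z$ and put $\bar w=\bar c$.
\end{proof}

\end{document}
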